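\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MSTZ}{\mathrm{MST}_0}
\newcommand{\UST}{\mathrm{UST}}
\newcommand{\Kru}{\mathrm{Kru}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{The range of product measures on permutations and spanning trees}
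\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent random weights on the edges of a graph determine a random ordering of the edges, and with it a minimum spanning tree (MST). Babson et al.\ bounded the dimension of the set of distributions on orderings that arise this way, and Turvey showed that their bound is exact. We determine this set up to homeomorphism: it is a closed ball in the variety cut out by the independence constraints, with the uniform distribution in its interior. We then find the dimension of the corresponding set of tree distributions for every connected graph; on a 2-connected graph it is full. Nevertheless, no product measure gives the uniform spanning tree (UST) of $K_n$ for $n\ge 500$. Among graphs of large minimum degree we characterize those on which a product measure can approximate UST to within $o(n)$ edges. On regular graphs of large degree, every product measure is at total variation distance exponentially close to one from UST.
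\end{abstract}

\section{Introduction}

Give each edge of a connected graph an independent random weight, and keep the spanning tree of least total weight. With identically distributed weights this produces the ordinary minimum spanning tree distribution $\MSTZ$, which usually differs from the uniform distribution $\UST$. Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz \cite{BDI} let each edge have a law of its own and asked what such \emph{product measures} can produce. The tree depends only on the order of the weights, so there are two sets to describe. The \emph{permutation locus} $P_m$ consists of the possible distributions of the order of $m$ independent random variables. The \emph{tree locus} $P(G)$ consists of the possible distributions of the minimum spanning tree of $G$.

Small cases show what is at stake. The locus $P_2$ is a segment. The locus $P_3$ contains all six vertices of a five-dimensional simplex but is not convex. At $m=4$ equations appear, since the events $X_1<X_2$ and $X_3<X_4$ are independent, and $P_4$ has dimension $20$ in a simplex of dimension $23$. In general the dimension is
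\[
C(m)=\sum_{k=2}^m\binom mk (k-1)!,
\]
by the upper bound of \cite[Theorem 5.13]{BDI} and the recent lower bound of Turvey \cite{Turvey}. A dimension count leaves the shape of $P_m$ open. It does not exclude holes, pinch points or pieces of lower dimension, and it does not say which distributions near the uniform one belong to $P_m$.

For trees, the first interesting complete graph is $K_4$. There a suitable product measure makes all sixteen spanning trees equally likely, although weights drawn from shifted unit intervals cannot do so on any $K_n$ with $n\ge4$ \cite[\S1 and Theorem 4.6]{BDI}. With a factorial number of parameters available, one might expect general product measures to reach $\UST$ on every graph. We will see that on a 2-connected graph no equation stands in the way, but that on large complete graphs an inequality does.

\subsection{Summary of contributions}

We treat three questions in turn, always for arbitrary product measures.

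\begin{itemize}
\item \emph{The shape of the permutation locus.} (\S\ref{sec:perm})
\end{itemize}

Theorem~\ref{thm:ball} says that $P_m$ is a closed ball of dimension $C(m)$, sitting in the variety of independence constraints as the unit ball sits in Euclidean space, with the uniform distribution at the center. This contains the dimension theorems of \cite{BDI,Turvey}. It also describes $P_m$ completely near the uniform distribution, where the independence constraints turn out to be sufficient as well as necessary. In Proposition~\ref{prop:length} we lower the length of the weighted words needed to cover $P_m$ from about $m\cdot m!$ to less than $\ee\cdot m!$.

\begin{itemize}
\item \emph{The dimension of the tree locus.} (\S\ref{sec:tree})
\end{itemize}

Theorem~\ref{thm:tree} shows that for every 2-connected graph, each distribution on spanning trees sufficiently close to $\MSTZ$ comes from a product measure. The dimension of $P(G)$ for all connected graphs follows in Corollary~\ref{cor:dim}.

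\begin{itemize}
\item \emph{The distance from the tree locus to UST.} (\S\ref{sec:ust})
\end{itemize}

Theorem~\ref{thm:Kn} shows that $\UST\notin P(K_n)$ for $n\ge500$. For graphs of large minimum degree, Theorem~\ref{thm:far} identifies a simple degree statistic that decides whether $\UST$ can be approximated to within $o(n)$ edges. When it cannot, the failure occurs with probability exponentially close to one. This covers regular graphs of large degree and random graphs above the connectivity threshold.

\subsection{Related work}

The closest work is \cite{BDI,Turvey}. Turvey uses Radford's theorem to put coordinates on the solutions of the independence constraints, and he builds a full-dimensional family of discrete product measures with at most $\lfloor \ee(m-1)!\rfloor$ atoms per variable. Proposition~\ref{prop:length} shows that this many atoms suffice for all of $P_m$. The obstructions to $\UST$ in \cite{BDI} concern restricted weights: identically distributed weights on random graphs (Theorem 3.11 there), and on $K_n$, shifted intervals (Theorem 4.6) or connected supports with two adjacent edges identically distributed (Proposition 4.7). For large $n$, our results remove all of these restrictions. Ordinary MST on $K_n$ is also known to have much smaller diameter than UST \cite{ABR}.

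Several ideas in the proofs have earlier sources. Abels and Vinberg \cite{AV} related pairwise comparisons of independent variables to a semigroup in a two-step nilpotent group. We use the analogous semigroup for full orderings, through Ree's theorem on shuffles \cite{Ree}. We find interior points by Krener's argument from control theory \cite{Krener}, and we move them by symmetrization, as Sussmann does in \cite{Sussmann}. The same symmetrization is used to construct uniform words in \cite[Theorem 5.7]{BDI} and permutation-fair dice in \cite{GHR}. Recognizing a ball by means of a contracting flow follows Galashin, Karp and Lam \cite{GKL}. Finally, the comparison of UST with the random 1-out graph by way of Kostochka's tree count \cite{Kostochka} is taken from M\'esz\'aros and Peled \cite{MP}.

\section{Preliminaries}\label{sec:prelim}

Graphs $G=(V,E)$ are finite, simple and connected, with $n$ vertices and $m$ edges. We write $d_v$ for the degree of $v$, $\delta$ for the minimum degree, $ST(G)$ for the set of spanning trees and $\tau(G)$ for their number. Subgraphs are identified with their edge sets. The simplex of distributions on a finite set $A$ is $\Delta(A)$, and $O(A)$ is the set of orderings of $A$, written as words. We abbreviate $O(\{1,\dots,m\})$ to $O(m)$.

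A \emph{product measure} is the law of independent real random variables $X_1,\dots,X_m$ that are almost surely distinct. Listing the indices by increasing value gives a distribution in $\Delta(O(m))$, and $P_m$ is the set of these distributions. When the indices are the edges of $G$, Kruskal's algorithm scans an ordering $\sigma$ and keeps each edge that closes no cycle, ending with the minimum spanning tree $T(\sigma)$. The map $\sigma\mapsto T(\sigma)$ extends to a linear map $\Kru\colon\R^{O(m)}\to\R^{ST(G)}$, and $P(G)=\Kru(P_m)$. The uniform distribution on orderings goes to $\MSTZ$. We will use the \emph{cut property}: the lightest edge leaving a set of vertices belongs to the minimum spanning tree.

A \emph{weighted word} is a word $w_1\cdots w_r$ in the letters $1,\dots,m$ together with weights $\alpha_1,\dots,\alpha_r\ge0$, normalized so that the weights of each letter sum to one. It defines the product measure in which $X_{w_j}=j$ with probability $\alpha_j$.

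\begin{theorem}[{Finite words suffice \cite[Theorem 5.4]{BDI}}]\label{thm:words}
Every point of $P_m$ is induced by a weighted word of length at most $m(m!+1)$.
\end{theorem}

It follows that $P_m$ and $P(G)$ are compact and semi-algebraic. By spreading each atom over a short interval, we also see that every point of $P_m$ is induced by atomless random variables.

In \S\ref{sec:ust} we need the following standard tools. A function $f$ on edge sets is called \emph{Lipschitz} if $|f(J)-f(J')|\le|J\sd J'|$ for all $J,J'\subseteq E$.
\begin{itemize}
\item \emph{Harris's inequality} \cite{Harris}. Two bounded increasing functions of independent real random variables have nonnegative covariance.
\item \emph{Le Cam's inequality} \cite{LeCam}. A sum of independent Bernoulli variables with means $p_i$ is within total variation distance $\sum p_i^2$ of a Poisson variable with the same mean.
\item \emph{Bounded differences} \cite{McDiarmid}. If $Z$ is a function of $n$ independent variables, and changing one of them changes $Z$ by at most $2$, then $\E\,\ee^{\theta(Z-\E Z)}\le \ee^{\theta^2n/2}$ for all real $\theta$.
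\item \emph{Kantorovich duality.} For random edge sets $J,J'$, the minimum of $\E|J\sd J'|$ over couplings equals the maximum of $\E f(J)-\E f(J')$ over Lipschitz $f$.
\item \emph{Kostochka's bound} \cite{Kostochka}. There is a function $\omega(\delta)=O((\log\delta)^2/\delta)$, which we take to be positive, such that $\tau(G)\ge \ee^{-\omega(\delta)n}\prod_v d_v$ whenever $\delta\ge2$.
\end{itemize}

\section{The permutation locus}\label{sec:perm}

\subsection{Statement and main application}

Fix $m\ge2$. For $p\in\R^{O(m)}$ and a word $u$ without repeated letters, let $p_u$ be the sum of $p_\sigma$ over the orderings $\sigma$ that contain $u$ as a subsequence. If $u$ and $v$ have no letter in common, let $\mathrm{Sh}(u,v)$ be the set of their shuffles.

\begin{definition}[Independence variety]
The set $I_m\subset\R^{O(m)}$ consists of the vectors $p$ with coordinate sum one such that
\begin{equation}\label{eq:shuffle}
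p_u\,p_v=\sum_{w\in \mathrm{Sh}(u,v)}p_w\qquad\text{whenever $u$ and $v$ have no letter in common.}
\end{equation}
\end{definition}

Negative coordinates are allowed. For a probability distribution, \eqref{eq:shuffle} says that disjoint sets of indices are ordered independently, so $P_m\subseteq I_m$.

\begin{theorem}[The permutation locus is a ball]\label{thm:ball}
The variety $I_m$ is a smooth manifold, and there is a homeomorphism $I_m\to\R^{C(m)}$ that carries $P_m$ onto the closed unit ball and the uniform distribution to the origin.
\end{theorem}

Since the origin is interior to the ball, we obtain a local converse to \eqref{eq:shuffle}.

\begin{corollary}[Independence suffices near the uniform distribution]
For each $m$ there is an $\varepsilon>0$ with the following property. A distribution on $O(m)$ within $\varepsilon$ of uniform comes from a product measure if and only if it orders any two disjoint sets of indices independently.
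\end{corollary}

The proof of Theorem~\ref{thm:ball} occupies the next three subsections. We identify $P_m$ with a slice of a semigroup, show that the uniform distribution is interior to that semigroup, and then contract $P_m$ toward it.

\subsection{Words as products in a group}

Let $\cA$ be the free associative real algebra on $x_1,\dots,x_m$, modulo all monomials with a repeated letter. Its basis consists of the words without repetition, including the empty word $1$. We write $g_u$ for the coefficient of the word $u$ in $g\in\cA$. Elements with zero constant term are nilpotent, so $\exp$ and $\log$ are polynomial maps.

Let $\fg\subset\cA$ be the Lie algebra generated by the $x_i$. It is the direct sum, over nonempty sets $S$ of letters, of the spaces $\fg_S$ of Lie polynomials that use exactly the letters of $S$, once each. We use two classical facts about the free associative algebra \cite[Theorem 1.4 and \S5.6]{Reutenauer}. An element $\ell$ is a Lie polynomial if and only if the homomorphism $x_i\mapsto x_i\otimes1+1\otimes x_i$ sends it to $\ell\otimes1+1\otimes\ell$; and $\dim\fg_S=(|S|-1)!$. Put
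\[
\fg'=\bigoplus_{|S|\ge2}\fg_S,\qquad \sx=x_1+\dots+x_m,\qquad \cG=\exp\fg .
\]
Then $\dim\fg'=C(m)$, and $\cG$ is a nilpotent Lie group of dimension $C(m)+m$. The map $g\mapsto(g_1,\dots,g_m)$ is a homomorphism from $\cG$ onto $\R^m$ with kernel $\exp\fg'$. Let $\cG_1$ be its fiber over $(1,\dots,1)$, which is the coset containing $\exp\sx$. Finally, let $\Gamma\subset\cG$ be the semigroup generated by the elements $1+tx_i=\exp(tx_i)$ with $t\ge0$.

\begin{lemma}[Dictionary]\label{lem:dict}
The linear map $p\mapsto\sum_up_u\,u$ is a bijection from $I_m$ to $\cG_1$, whose inverse takes the part of degree $m$. It carries $P_m$ onto $\Gamma\cap\cG_1$ and the uniform distribution to $\exp\sx$.
\end{lemma}

\begin{proof}
We begin with Ree's argument. Let $\mathcal B$ be the quotient of $\cA\otimes\cA$ by the span of the tensors $u\otimes v$ whose factors share a letter. The rule $x_i\mapsto x_i\otimes1+1\otimes x_i$ defines a homomorphism $\nabla\colon\cA\to\mathcal B$. Let $g$ have constant term one. Its coefficients satisfy \eqref{eq:shuffle} exactly when $\nabla g=(g\otimes1)(1\otimes g)$. The two factors commute, so this is equivalent to
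\[
\nabla\log g=\log g\otimes1+1\otimes\log g .
\]
The part of this equation that uses a given set of letters is the same as in the free algebra. Hence the equation holds if and only if $\log g\in\fg$.

This shows that $I_m$ maps into $\cG_1$. Conversely, let $g\in\cG_1$. Taking $v$ to be a single letter in \eqref{eq:shuffle} shows that $g_u$ is the sum of $g_w$ over all insertions $w$ of that letter into $u$. Iterating, $g_u$ is the sum of $g_\sigma$ over the full orderings containing $u$. Thus $g$ is the image of its degree $m$ part, and that part lies in $I_m$.

For a weighted word, the coefficient of $u$ in
\begin{equation}\label{eq:product}
(1+\alpha_1x_{w_1})\cdots(1+\alpha_rx_{w_r})
\end{equation}
is the probability that the letters of $u$ are drawn in the order $u$. A product of this form lies in $\cG_1$ exactly when its weights are normalized. Theorem~\ref{thm:words} therefore identifies $P_m$ with $\Gamma\cap\cG_1$. Lastly, every full ordering has coefficient $1/m!$ in $\exp\sx$.
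\end{proof}

From now on we identify $I_m$ with $\cG_1$. In particular, $I_m$ is a smooth manifold of dimension $C(m)$.

\subsection{The uniform distribution is an interior point}

Let $\Gamma^\circ$ be the interior of $\Gamma$ in $\cG$. Translations are homeomorphisms, so $\Gamma\cdot\Gamma^\circ\subseteq\Gamma^\circ$. Permuting the letters, or rescaling them by positive factors, gives automorphisms of $\cG$ that preserve $\Gamma$ and hence $\Gamma^\circ$. Write $D_s$ for the automorphism that multiplies every letter by $s$.

\begin{lemma}[A word with open image]\label{lem:krener}
There is a word of length $C(m)+m$ for which the products \eqref{eq:product}, with arbitrary positive weights, cover a nonempty open subset of $\cG$.
\end{lemma}

\begin{proof}
Suppose that for some word of length $r<\dim\cG$, the product map embeds a nonempty open subset of $(0,\infty)^r$ as a submanifold $M\subset\cG$. This holds for $r=0$. If the left-invariant vector fields $g\mapsto gx_i$ were all tangent to $M$ everywhere, their iterated brackets would be too. This is impossible, since those brackets span the tangent spaces of $\cG$. So some $gx_i$ is not tangent to $M$ at some $g\in M$. Append the letter $i$ with weight $t$. The new product map has rank $r+1$ at the weights of $g$ and $t=0$, hence also for small $t>0$, and it is an embedding near such a point. Continue until $r=\dim\cG$.
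\end{proof}

\begin{lemma}[Symmetrizing an interior point]\label{lem:interior}
For every $s>0$ we have $\exp(s\sx)\in\Gamma^\circ$.
\end{lemma}

\begin{proof}
By rescaling, it is enough to treat $s=1$. We show by induction on $k\ge2$ that $\Gamma^\circ$ contains an element $g=\exp(\sx+y)$ in which $y\in\fg'$ has no terms of degree below $k$. The case $k=m+1$ is the lemma. For $k=2$, take a point of $\Gamma^\circ$ from Lemma~\ref{lem:krener}, multiply it on the left by $\prod_i(1+x_i)$ so that its linear coefficients are positive, and rescale the letters.

Given $g$ for some $k$, form the product $h=\prod_\pi\pi(g)\in\Gamma^\circ$ over all permutations $\pi$ of the letters, in any order. Modulo terms of degree greater than $k$ we have $\pi(g)\equiv\exp\sx+\pi(y)$, and therefore
\[
h\equiv\exp(m!\,\sx)+\sum_\pi\pi(y).
\]
The last sum vanishes. Indeed, $\sum_\pi\pi(u)$ depends only on the length of the word $u$, and the coefficients of a commutator sum to zero in each degree. So $D_{1/m!}(h)\in\Gamma^\circ$ agrees with $\exp\sx$ through degree $k$, and its logarithm agrees with $\sx$ through degree $k$.
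\end{proof}

\subsection{Contracting the locus}

The contraction has a simple meaning. Each variable independently keeps its value with probability $s$, and is otherwise redrawn from one common interval lying above all the old values.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The map $z(g)=\log(g\exp(-\sx))$ is a homeomorphism from $\cG_1$ to $\fg'$. The set $z(P_m)$ is compact, and it is a neighborhood of $0$ by Lemmas~\ref{lem:dict} and~\ref{lem:interior}. For $g\in P_m$ and $0<s<1$, put
\[
g^{(s)}=D_s(g)\exp((1-s)\sx).
\]
This element lies in $\cG_1$, and it lies in $\Gamma\cdot\Gamma^\circ\subseteq\Gamma^\circ$ by Lemma~\ref{lem:interior}. It is therefore an interior point of $P_m$ in $\cG_1$. Moreover $g^{(s)}\exp(-\sx)=D_s(g\exp(-\sx))$, so $z(g^{(s)})=D_s(z(g))$.

Choose a homogeneous basis of $\fg'$, and replace each coordinate $t$ of degree $k$ by $\operatorname{sgn}(t)|t|^{1/k}$. This homeomorphism $\fg'\to\R^{C(m)}$ turns $D_s$ into scalar multiplication by $s$. It takes $z(P_m)$ to a compact neighborhood $Q$ of the origin with $sQ\subseteq\Int Q$ for $0<s<1$.

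Let $\gamma(y)=\inf\{t>0:y\in tQ\}$. This function is positively homogeneous, and it is positive away from the origin. For $t>0$ we have $\{\gamma\le t\}=tQ$ and $\{\gamma<t\}=t\Int Q$, so $\gamma$ is continuous. The map $y\mapsto\gamma(y)\,y/|y|$, extended by $0\mapsto0$, is then a homeomorphism of $\R^{C(m)}$ taking $Q$ to the unit ball.
\end{proof}

\subsection{Word lengths}

\begin{proposition}[Shorter words]\label{prop:length}
Every point of $P_m$ is induced by a weighted word in which each letter appears at most $\lfloor\ee(m-1)!\rfloor$ times. The shortest word whose weightings fill a subset of $P_m$ of dimension $C(m)$ has length exactly $C(m)+m$.
\end{proposition}

\begin{proof}
Fix a letter $i$ in a product \eqref{eq:product}. Let $t_j$ be the weight of its $j$th occurrence, let $h_j$ be the product of the factors before that occurrence that use other letters, and let $h$ be the product of all the factors that use other letters. Terms containing $x_i$ twice vanish, so the whole product equals
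\[
\Bigl(1+\sum_jt_j\,h_jx_ih_j^{-1}\Bigr)h .
\]
The vectors $h_jx_ih_j^{-1}$ lie in $\bigoplus_{S\ni i}\fg_S$, which has dimension $\sum_{k=0}^{m-1}\binom{m-1}kk!=\lfloor\ee(m-1)!\rfloor$. By Carath\'eodory's theorem for cones, the same sum is a nonnegative combination of at most that many of these vectors. Apply this to each letter in turn.

A weighted word of length $r$ has $r-m$ free parameters, so a full-dimensional image requires $r\ge C(m)+m$. Rescaling the letters identifies $\{g\in\cG:\text{all }g_i>0\}$ with $(0,\infty)^m\times\cG_1$, so normalizing the weights is an open map. The word of Lemma~\ref{lem:krener} thus attains the bound.
\end{proof}

\section{The tree locus}\label{sec:tree}

\subsection{Statement and main application}

The permutation locus has large codimension in its simplex. On a 2-connected graph, none of its equations survives the passage to trees.

\begin{theorem}[Tree loci have full dimension]\label{thm:tree}
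Let $G$ be 2-connected. Then $\Kru$, as a map from $I_m$ to the affine span of $\Delta(ST(G))$, is a submersion at every point. Consequently $P(G)$ is the closure of its interior in that affine span, and $\MSTZ$ is an interior point.
\end{theorem}

\begin{corollary}[Dimension of the tree locus]\label{cor:dim}
If a connected graph $G$ has blocks $G_1,\dots,G_k$, then
\[
\dim P(G)=\sum_{i=1}^k\bigl(\tau(G_i)-1\bigr).
\]
In particular, $\dim P(K_n)=n^{n-2}-1$.
\end{corollary}

\begin{proof}
The minimum spanning tree of $G$ is the union of those of its blocks, and these are independent. So $P(G)$ is the image of $\prod_iP(G_i)$ under an injective polynomial map. A bridge contributes a point, and Theorem~\ref{thm:tree} applies to every other block.
\end{proof}

\subsection{An exchange lemma}

For a spanning tree $T$ and an edge $y\notin T$, let $C_y$ be the unique cycle in $T+y$. We view the \emph{cycle relation} $R_T$ of \cite{BDI} as the bipartite graph on $E$ that joins $x\in T$ to $y\notin T$ when $x\in C_y$.

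If $G$ is 2-connected, then $R_T$ is connected. To see this, note that each $C_y$ lies within a component of $R_T$. Any cycle of $G$ is a symmetric difference of cycles $C_y$, so it meets each component in a subgraph with all degrees even. It therefore lies within one component. But any two edges of a 2-connected graph lie on a common cycle.

A \emph{base} of a set $W\subseteq E$ is a maximal forest contained in $W$. Any two bases are linked by a sequence of single-edge exchanges.

\begin{lemma}[Exchanges that preserve connectivity]\label{lem:exchange}
Let $G$ be 2-connected, and partition its edges into nonempty sets $S$ and $W$. Let $\phi$ be a function on the bases of $W$ such that $\phi(B)=\phi(B')$ whenever $(B\cap B')\cup S$ is a connected spanning subgraph of $G$. Then $\phi$ is constant.
\end{lemma}

\begin{proof}
For every base $B$, the graph $B\cup S$ is connected and spanning, and it stays so when an edge of a cycle is deleted. The hypothesis therefore gives the following rule.
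\begin{equation}\label{eq:rule}
\text{If $x\in B$ lies on a cycle of $B\cup S$ and $B-x+y$ is a base, then $\phi(B-x+y)=\phi(B)$.}
\end{equation}
All bases have the same components, so we can fix $S_0\subseteq S$ such that $B\cup S_0$ is a spanning tree for every base $B$.

Suppose that $\phi$ is not constant. Then there is a \emph{bad triple} $(B,e,f)$, meaning that $B$ and $B'=B-e+f$ are bases with $\phi(B)\ne\phi(B')$. Put $T=B\cup S_0$, and let $z_0,\dots,z_k$ be a shortest path in $R_T$ from $\{e,f\}$ to $S$. Choose the bad triple so that $k$ is as small as possible.

Write $s=z_k$ and $x=z_{k-1}$. The neighbors in $R_T$ of an edge of $W\setminus B$ all lie in $B$, so we must have $x\in B$, $s\notin T$ and $x\in C_s$. By \eqref{eq:rule}, $e\notin C_s$. Hence $x\notin\{e,f\}$, so $k\ge2$. It also follows that $C_s$ is a cycle through $x$ in both $B\cup S$ and $B'\cup S$. Let $y=z_{k-2}$, which lies in $W\setminus B$. Since $x\in C_y$, the set $B_1=B-x+y$ is a base, and $\phi(B_1)=\phi(B)$ by \eqref{eq:rule}.

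If $k=2$, then $y=f$ and $B_1=B'-x+e$. Applying \eqref{eq:rule} to $B'$ gives $\phi(B_1)=\phi(B')$, a contradiction.

Suppose that $k\ge3$. Because the path is shortest, $y\ne f$ and $x\notin C_f$. Thus $C_f$, which contains $e$, is also the cycle of $B_1+f$. So $B_1-e+f=B'-x+y$ is a base, and its value is $\phi(B')$ by \eqref{eq:rule}. This makes $(B_1,e,f)$ a bad triple, with tree $T_1=T-x+y$.

Each $z_j\notin T$ with $j\le k-4$ has $x\notin C_{z_j}$, so it has the same cycle with respect to $T_1$ as with respect to $T$. The cycle of $s$ with respect to $T_1$ is $C_s\sd C_y$, since this is a nonempty subgraph of $T_1+s$ with all degrees even. It contains $z_{k-3}$, which lies in $C_y$ but not in $C_s$. Therefore $z_0,\dots,z_{k-3},s$ is a path in $R_{T_1}$, contradicting the minimality of $k$.
\end{proof}

\subsection{Proof of full dimension}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
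Take the edges of $G$ as the letters of $\cA$, and fix $g\in\cG_1$. The tangent space to $\cG_1$ at $g$ is $g\fg'$. A function $c\colon ST(G)\to\R$ defines a linear functional $\hat c$ on $\cA$, equal to $c(T(\sigma))$ on a full ordering $\sigma$ and to zero on shorter words. To prove that $\Kru$ is a submersion at $g$, we must show that $\hat c(g\fg')=0$ forces $c$ to be constant.

Assume that $\hat c(g\fg')=0$. We claim that for every $S\subseteq E$ with $|S|\ge2$,
\begin{equation}\label{eq:claim}
\hat c(u\,\ell\,v)=0\qquad\text{for all $\ell\in\fg_S$ and all words $u,v$ with $uv\in O(E\setminus S)$.}
\end{equation}
We use downward induction on $|S|$. For $S=E$ we have $g\ell=\ell$, so the claim holds. Now let $W=E\setminus S$ be nonempty, and fix $\ell\in\fg_S$. For $e\in W$ the bracket $[x_e,\ell]$ lies in $\fg_{S+e}$. By induction, moving $\ell$ past one letter does not change $\hat c(u\ell v)$. This number therefore depends only on the word $w=uv$, and we call it $\Phi(w)$. In particular,
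\[
\Phi(w)=\hat c(w\ell)=\hat c(\ell w).
\]

Consider Kruskal's algorithm on $w\sigma$, where $\sigma\in O(S)$. It first selects a base $B(w)$ of $W$, and its later choices do not depend on $w$. So $\Phi(w)=\phi(B(w))$ for a function $\phi$ on the bases of $W$. On $\sigma w$, the algorithm first selects a base of $S$, and then the spanning tree of the contracted multigraph $G/S$ determined by $w$. So $\Phi(w)$ also depends only on this tree of $G/S$.

Suppose that $B,B'$ are bases of $W$ with $(B\cap B')\cup S$ connected and spanning. Then $B\cap B'$ contains a spanning tree $J$ of $G/S$. Let $w$ list $J$ first, then the rest of $B$, and then the rest of $W$. Define $w'$ in the same way from $B'$. Both orderings select $J$ in $G/S$, so $\phi(B)=\Phi(w)=\Phi(w')=\phi(B')$. By Lemma~\ref{lem:exchange}, $\Phi$ is constant. Since $\sum_{w\in O(W)}g_w=1$, its value is
\[
\sum_{w\in O(W)}g_w\,\hat c(w\ell)=\hat c(g\ell)=0 .
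\]
This proves \eqref{eq:claim}.

The case $|S|=2$ says that $c(T(\sigma))$ is unchanged when two consecutive letters of $\sigma$ are swapped. Every spanning tree is some $T(\sigma)$, so $c$ is constant.

Submersions are open maps. By Theorem~\ref{thm:ball}, the interior of $P_m$ in $I_m$ is dense in $P_m$ and contains the uniform distribution. Its image is therefore open, dense in the compact set $P(G)$, and contains $\MSTZ$.
\end{proof}

\section{Product measures and UST}\label{sec:ust}

\subsection{Statements and applications}

\begin{theorem}[No product measure gives UST on $K_n$]\label{thm:Kn}
If $n\ge500$, then $\UST\notin P(K_n)$.
\end{theorem}

For general graphs the relevant quantity is the \emph{degree balance}
\[
\beta(G)=\frac1n\sum_{uv\in E}\frac1{\max(d_u,d_v)} .
\]
It satisfies $\delta/(2\max_vd_v)\le\beta(G)\le1/2$, so it equals $1/2$ on regular graphs. It is small on a very unbalanced complete bipartite graph. Throughout this section, $T$ is the minimum spanning tree under a product measure and $U$ is a uniform spanning tree.

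\begin{theorem}[Distance to UST]\label{thm:far}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $b>0$ there are $c>0$ and $d_0$ with the following property. If $G$ has $\delta\ge d_0$ and $\beta(G)\ge b$, then for every product measure and every coupling of $T$ with $U$,
\[
\P\bigl(|T\setminus U|\le cn\bigr)\le\ee^{-cn}.
\]
In particular, every point of $P(G)$ has total variation distance at least $1-\ee^{-cn}$ from $\UST$.
\item Every $G$ with $\delta\ge2$ has a product measure, with each weight uniform on a unit interval, and a coupling for which
\[
\E|T\setminus U|\le\Bigl(\beta(G)+O\bigl(\delta^{-1/2}\log\delta\bigr)\Bigr)n .
\]
\end{enumerate}
\end{theorem}

Together the two parts give a characterization.

\begin{corollary}[When UST can be approximated]
Along a sequence of connected graphs with $\delta\to\infty$, there are product measures and couplings with $\E|T\setminus U|=o(n)$ if and only if $\beta(G)\to0$.
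\end{corollary}

\begin{example}[Random graphs]
Fix $a>1$ and let $p\ge a\log n/n$. With probability tending to one, the Erd\H{o}s--R\'enyi graph with edge probability $p$ is connected and has all degrees between two positive constant multiples of $np$. Part (a) then applies to all product measures on it at once, even those chosen after seeing the graph.
\end{example}

\begin{example}[The exponential order is sharp]
On $K_n$, a given tree is selected whenever its edges are the $n-1$ lightest. Its $\MSTZ$ probability is thus at least $\binom m{n-1}^{-1}\ge(2/(\ee n))^{n-1}$. Summing over the $n^{n-2}$ trees, we find that the total variation distance from $\MSTZ$ to $\UST$ is at most $1-(2/\ee)^{n-1}/n$.
\end{example}

The idea of the proofs is to compare the chances of large degrees. Under UST, the neighbors $u$ of a vertex attach to it roughly independently with probabilities $1/d_u$, apart from one extra edge. Under a product measure we find positively correlated events that force attachments at a higher total rate. One extra edge cannot make up for a higher rate in the tail of the degree distribution.

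\subsection{Forcing edges into the tree}

We assume from now on, as we may, that the weights $X_e$ are atomless.

\begin{definition}[Forcing family]
A \emph{forcing family} specifies, for each vertex $v$, a set $A_v$ of neighbors of $v$ and events $F_{uv}$ for $u\in A_v$, subject to two conditions. First, $F_{uv}$ implies $uv\in T$. Second, the indicator of $F_{uv}$ is weakly decreasing in the weights $X_{u'v}$ with $u'\in A_v$, and weakly increasing in all other weights. The \emph{excess} of the family is
\[
\sum_{v\in V}\ \sum_{u\in A_v}\Bigl(\P(F_{uv})-\frac1{d_u}\Bigr).
\]
\end{definition}

For fixed $v$, negating the weights $X_{u'v}$ with $u'\in A_v$ makes all the events $F_{uv}$ increasing. So Harris's inequality applies to them.

\begin{proposition}[Excess is unavoidable]\label{prop:excess}
If $n\ge3$, every atomless product measure on $G$ has a forcing family with excess at least $\beta(G)^2n/17$.
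\end{proposition}

\begin{proof}
Write $\beta=\beta(G)$. We construct finitely many forcing families, and let $\zeta n$ be the largest of their excesses. Call an edge \emph{mutual} if it is the lightest edge at both of its endpoints, and let $M$ be the number of mutual edges.

\emph{Step 1: lightest edges.} Let $q_{uv}$ be the probability that $uv$ is the lightest edge at $u$. These events form a forcing family with $A_v=\{u:q_{uv}>1/d_u\}$. In particular $\zeta\ge0$. Summed over ordered pairs of neighbors, $q_{uv}$ and $1/d_u$ both give $n$. Hence
\begin{equation}\label{eq:q}
\sum_{(u,v)}\Bigl(\frac1{d_u}-q_{uv}\Bigr)_+=\sum_{(u,v)}\Bigl(q_{uv}-\frac1{d_u}\Bigr)_+\le\zeta n .
\end{equation}

\emph{Step 2: there are many mutual edges.} For each vertex $u$, choose $t_u$ so that all the weights at $u$ exceed $t_u$ with probability exactly $\beta/2$. Fix a total order on the vertices in which $u\prec v$ implies $t_u\le t_v$. The sum of $1/d_u$ over neighbors $u\prec v$ is at least $\beta n$. By \eqref{eq:q}, the expected number of vertices $u$ whose lightest edge leads to a later vertex is at least $(\beta-\zeta)n$. If we also require this edge to have weight at most $t_u$, the expectation is still at least $(\beta/2-\zeta)n$.

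Fix neighbors $u\prec v$. The event that $uv$ is the lightest edge at $u$ and has weight at most $t_u$ depends only on the edges at $u$. Independently of it, with probability at least $\beta/2$, all the other edges at $v$ have weight greater than $t_v$. When both events occur, $uv$ is mutual. Therefore
\begin{equation}\label{eq:mutual}
\E M\ge\frac\beta2\Bigl(\frac\beta2-\zeta\Bigr)n .
\end{equation}

\emph{Step 3: mutual edges create excess.} Given $L\subseteq V$, let $A_v$ be the set of neighbors of $v$ in $L$. For $u\in A_v$, let $F_{uv}$ be the event that $uv$ is the lightest edge leaving $\{u\}$, or is the lightest edge leaving $\{u,w\}$ for some $w\notin L\cup\{v\}$. By the cut property, this implies $uv\in T$. None of these cuts contains an edge $u'v$ with $u'\in L\setminus\{u\}$, so the monotonicity condition holds as well. The excess of this family is the expected number of events $F_{uv}$ that occur, minus $|L|$.

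Each $u\in L$ accounts for one event through its lightest edge. Now consider a mutual edge $uw$, labeled so that the lightest edge leaving $\{u,w\}$ has the form $uv$. If $u\in L$ and $w\notin L$, then $F_{uv}$ is a second event at $u$. For a uniformly random subset $L$, independent of the weights, this happens with probability $1/4$. Distinct mutual edges are disjoint, so some fixed $L$ gives excess at least $\E M/4$.

By \eqref{eq:mutual} and $\beta\le1/2$, we conclude that $4\zeta\ge\beta^2/4-\zeta/4$. This says $\zeta\ge\beta^2/17$.
\end{proof}

\subsection{Complete graphs}

\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
Suppose that $T$ is uniform on $ST(K_n)$. A spanning forest with $j$ components of sizes $n_1,\dots,n_j$ lies in $n^{j-2}n_1\cdots n_j$ spanning trees, by the forest form of Cayley's formula. So any $k$ given edges at a vertex all lie in $T$ with probability $(k+1)/n^k$.

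Take a forcing family and fix $v$. List the nonzero numbers $n\,\P(F_{uv})$, for $u\in A_v$, as $a_1\ge\dots\ge a_h$, and set $b_j=1+1/j$. Harris's inequality gives
\[
a_1\cdots a_k\le k+1=b_1\cdots b_k\qquad(1\le k\le h).
\]
Thus the numbers $\log(a_j/b_j)$ have nonpositive partial sums. Using $\log t\ge1-1/t$ and then summation by parts, we get
\[
\sum_{j=1}^h(a_j-b_j)\le\sum_{j=1}^ha_j\log\frac{a_j}{b_j}\le0 .
\]
Hence $\sum_ja_j\le h+1+\log n$, and $v$ contributes at most $(1+\log n)/n$ to the excess. Every forcing family therefore has excess at most $1+\log n$.

Since $\beta(K_n)=1/2$, Proposition~\ref{prop:excess} now gives $n/68\le1+\log n$. At $n=500$ the left side exceeds $7.35$ and the right side is below $7.22$, and the gap increases with $n$.
\end{proof}

\subsection{Comparison with the 1-out graph}

Let every vertex independently choose a uniformly random neighbor. The chosen edges form the \emph{1-out graph} $H$. We first show that a large excess keeps $T$ away from $H$, and then that $U$ is close to $H$.

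\begin{lemma}[Excess forces distance]\label{lem:distance}
For every $0<\varepsilon<1$ there are $K$ and $d_1$ with the following property. If $\delta\ge d_1$, then under any coupling of $T$ and $H$, every forcing family has excess at most $2\varepsilon n+2K\,\E|T\setminus H|$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+1/\varepsilon$, and choose an integer $k\ge1$ with
\begin{equation}\label{eq:k}
\ee^{\Lambda}(k+1)\,\varepsilon^{-1}(1+\varepsilon^2)^{-k}\le\tfrac12 .
\end{equation}
Set
\[
\gamma=\frac{\ee^{-\Lambda}\varepsilon^{k+1}}{(k+1)!},\qquad \theta=\frac\gamma{4\Lambda},\qquad d_1=\frac4\theta,\qquad K=1+\frac2\theta .
\]
Fix a vertex $v$. Let $Z$ count the $u\in A_v$ for which $F_{uv}$ occurs, and let $Y$ count the $u\in A_v$ that choose $v$ in the construction of $H$. Write $a=\E Z$ and $\lambda=\E Y=\sum_{u\in A_v}1/d_u$. Let $r$ be the expected number of edges of $T\setminus H$ at $v$. We will show that
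\begin{equation}\label{eq:local}
a-\lambda\le\varepsilon(1+\lambda)+Kr .
\end{equation}
Summing over $v$ then proves the lemma, because the values of $\lambda$ sum to at most $n$ and those of $r$ sum to $2\,\E|T\setminus H|$.

Between $v$ and $A_v$, the tree $T$ has at least $Z$ edges, while $H$ has at most $1+Y$. It follows that
\begin{equation}\label{eq:compare}
a\le1+\lambda+r\qquad\text{and}\qquad \E(Z-k)_+\le\E(1+Y-k)_++r .
\end{equation}
The first inequality gives \eqref{eq:local} if $\lambda\ge1/\varepsilon$ or $r\ge\theta/2$. Also, \eqref{eq:local} is clear if $a\le\lambda+\varepsilon$. So assume that $\lambda<1/\varepsilon$ and $a>\mu\coloneqq\lambda+\varepsilon$. It remains to prove $r\ge\theta/2$.

Each edge lies in $H$ with probability at most $2/\delta\le\theta/2$, so we are done if some $\P(F_{uv})$ is at least $\theta$. Suppose that all of them are below $\theta$.

Replace the indicators in $Z$, one at a time, by independent Bernoulli variables with the same means. As in \cite{DDR}, this cannot increase $\E\varphi(Z)$ for the convex function $\varphi(z)=(z-k)_+$. Indeed, if $Z'$ is the sum of the other terms, then
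\[
\varphi(Z'+\mathbf 1_F)=\varphi(Z')+\mathbf 1_F\bigl(\varphi(Z'+1)-\varphi(Z')\bigr),
\]
and the last two factors have nonnegative covariance by Harris's inequality. Next multiply all the means by $\mu/a<1$, which again cannot increase the expectation. The resulting independent sum $Z^*$ has mean $\mu\in[\varepsilon,\Lambda]$. Let $\rho=\ee^{-\mu}\mu^{k+1}/(k+1)!$, so that $\rho\ge\gamma$. Le Cam's inequality gives
\[
\E(Z-k)_+\ge\P(Z^*=k+1)\ge\rho-\theta\Lambda .
\]
On the other hand, $Y$ is a sum of independent indicators, and $\lambda/\mu\le(1+\varepsilon^2)^{-1}$. By \eqref{eq:k},
\[
\E(1+Y-k)_+\le\E\binom Yk\le\frac{\lambda^k}{k!}\le\frac\rho2 .
\]
Now \eqref{eq:compare} yields $r\ge\rho/2-\theta\Lambda\ge\gamma/4\ge\theta/2$.
\end{proof}

The coupling in the next lemma is that of \cite[Theorem 1]{MP}. We include the argument because we also need the tail bound.

\begin{lemma}[UST is close to the 1-out graph]\label{lem:ust}
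Let $\delta\ge2$ and $\omega=\omega(\delta)$. For every Lipschitz $f$ and $t>0$,
\[
\P\bigl(f(U)\ge\E f(H)+1+tn\bigr)\le\ee^{(\omega-t^2/2)n}.
\]
Moreover, there is a coupling with $\E|U\sd H|\le1+n\sqrt{2\omega}$.
\end{lemma}

\begin{proof}
Fix a root $v_0$, and consider the event that the edges chosen by the other vertices form a spanning tree. Each tree arises from exactly one set of choices, namely its orientation toward $v_0$. So the event has probability $\tau(G)/\prod_{v\ne v_0}d_v$, which is at least $\ee^{-\omega n}$ by Kostochka's bound. Conditioned on it, the tree is uniform and differs from $H$ in at most one edge. Changing one choice changes $f(H)$ by at most $2$. Bounded differences therefore give, for $\theta>0$,
\[
\E\,\ee^{\theta(f(U)-\E f(H)-1)}\le\ee^{\omega n+\theta^2n/2}.
\]
Markov's inequality with $\theta=t$ gives the tail bound. Jensen's inequality with $\theta=\sqrt{2\omega}$ gives $\E f(U)-\E f(H)\le1+n\sqrt{2\omega}$, and Kantorovich duality supplies the coupling.
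\end{proof}

The last ingredient is concentration for $T$, at a scale set by the number of vertices. Its proof is in Appendix~\ref{app:conc}.

\begin{lemma}[Concentration for product measures]\label{lem:conc}
There is an absolute constant $c_0>0$ such that, for every graph, product measure, Lipschitz function $f$ and $0<t\le1$,
\[
\P\bigl(f(T)\le\E f(T)-tn\bigr)\le\ee^{-c_0t^2n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
(a) We may assume $b\le1/2$. Apply Lemma~\ref{lem:distance} with $\varepsilon=b^2/68$ to the family from Proposition~\ref{prop:excess}. If $\delta\ge d_1$, every coupling of $T$ and $H$ then has $\E|T\setminus H|\ge\eta n$, where $\eta=b^2/(68K)$. By duality, some Lipschitz $f$ has $\E f(T)\ge\E f(H)+\eta n$.

Take $d_0\ge d_1$ so large that $\omega(\delta)\le\eta^2/64$ for $\delta\ge d_0$, and apply Lemmas~\ref{lem:ust} and~\ref{lem:conc} with $t=\eta/4$. Under any coupling of $T$ and $U$, we obtain
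\[
2\,|T\setminus U|=|T\sd U|\ge f(T)-f(U)\ge\frac{\eta n}2-1,
\]
except with probability at most $\ee^{-\eta^2n/64}+\ee^{-c_0\eta^2n/16}$. Since $n>d_0$, the statement follows on choosing $c$ small and enlarging $d_0$.

(b) List the vertices as $v_1,\dots,v_n$ in order of nonincreasing degree. For $i<j$, draw the weight of an edge $v_iv_j$ uniformly from $[j,j+1]$. If a vertex has an earlier neighbor, its lightest edge leads to a uniformly random earlier neighbor. These edges are independent from vertex to vertex, and they lie in $T$.

Build $H$ as follows. Each vertex picks a uniformly random neighbor, independently of everything else. If the pick is an earlier vertex, it is replaced by the other endpoint of the lightest edge. The resulting choices are still independent and uniform. An edge of $H\setminus T$ can come only from a vertex that picked a later neighbor, so
\[
\E|H\setminus T|\le\sum_{v_iv_j\in E,\ i<j}\frac1{d_{v_i}}=\beta(G)\,n .
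\]
Couple $U$ to $H$ by Lemma~\ref{lem:ust}. The bound follows from $|T\setminus U|=|U\setminus T|\le|U\setminus H|+|H\setminus T|$ and $1\le n/\delta$.
\end{proof}

\section{Final remarks}

Near identically distributed weights, product measures are as flexible as the independence constraints permit. They realize every nearby solution of those constraints and, on a 2-connected graph, every nearby distribution on spanning trees. Their global reach is much smaller: on regular graphs of large degree, all of them are exponentially close to being singular with respect to UST.

Several questions remain open. We have identified the boundary of $P_m$ as a sphere, but we have not found explicit inequalities for it. The least word length that suffices for all of $P_m$ lies between $C(m)+m\sim\ee(m-1)!$ and $\ee\cdot m!$, which leaves a factor of about $m$. We do not know whether $\UST\in P(K_n)$ for $5\le n<500$. The constant $500$ has not been optimized, but $K_5$ seems to need a different idea. Finally, Theorem~\ref{thm:far}(a) needs large degrees, so it does not cover planar grids, which are closer to the redistricting application in \cite{BDI}.

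\appendix

\section{Details for the concentration bound}\label{app:conc}

Revealing the weights one at a time would give a martingale with $m$ steps, which is too many. We reveal the $n-1$ accepted edges instead.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Assume that the weights are atomless. Let $e_k$ be the $k$th edge accepted by Kruskal's algorithm and $s_k$ its weight, with $s_0=-\infty$. Let $\cF_k$ be the $\sigma$-field generated by the first $k$ pairs $(e_j,s_j)$. Let $\partial_k$ be the set of edges that join different components of the forest $\{e_1,\dots,e_k\}$.

Prescribing these $k$ pairs imposes a separate lower bound on each of the other weights, and the bound is $s_k$ for the edges of $\partial_k$. So given $\cF_k$, the weights on $\partial_k$ are independent, each with its original law conditioned to exceed $s_k$. The rest of $T$ is the minimum spanning tree of the contracted graph for these weights.

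Fix $k<n-1$ and condition on $\cF_k$. For $e\in\partial_k$, let $Q_e(s)$ be the conditional probability that $X_e>s$, and put
\[
\xi=-\sum_{e\in\partial_k}\log Q_e(s_{k+1}).
\]
The weight $s_{k+1}$ is the least on $\partial_k$, so it has the continuous survival function $\prod_eQ_e$. Hence $\xi$ is exponential with mean one.

A fresh sample of the weights on $\partial_k$ given $\cF_k$ can be turned into a sample given $\cF_{k+1}$. Set the weight of $e_{k+1}$ to $s_{k+1}$, and redraw each other weight that is at most $s_{k+1}$, conditioning it to exceed $s_{k+1}$. The expected number of weights changed is at most
\[
1+\sum_{e\in\partial_k}\bigl(1-Q_e(s_{k+1})\bigr)\le1+\xi .
\]
Changing one weight changes a minimum spanning tree by at most one exchange, and so changes $f$ by at most $2$. The martingale difference $D=\E[f(T)\mid\cF_{k+1}]-\E[f(T)\mid\cF_k]$ therefore satisfies $|D|\le2(1+\xi)$.

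Let $K_0=\E\bigl[2(1+\xi)^2\ee^{(1+\xi)/2}\bigr]$, a finite absolute constant that is at least $2$. For $0<\theta\le1/4$, the inequality $\ee^y\le1+y+y^2\ee^{|y|}/2$ gives $\E[\ee^{-\theta D}\mid\cF_k]\le\ee^{K_0\theta^2}$. Multiplying over the $n-1$ steps and applying Markov's inequality, we get
\[
\P\bigl(f(T)\le\E f(T)-tn\bigr)\le\ee^{(K_0\theta^2-\theta t)n}.
\]
Taking $\theta=t/(2K_0)$ proves the lemma with $c_0=1/(4K_0)$.
\end{proof}

\end{document}
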